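# Stable breathers at arbitrary coupling in a model of curved alpha-helix proteins

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existence and linear stability of breathers in a curved chain of dipoles are proved without assuming small coupling or small amplitude. With the hard quartic potential there is a stable, exponentially localized breather at every energy. This holds for finite chains of any shape, and for infinite chains that are straight or sufficiently bent. With the soft quartic potential there is one at every energy below an explicit bound. The breather frequency stays within an explicit distance, proportional to the energy, of the extreme linear frequency. Stability follows from an identity between the second variation of the action and a conserved quantity of the linearized motion. The method also applies to homogeneous lattices of any dimension.

## 1. Introduction

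A bend changes the way in which a chain of nonlinear oscillators localizes energy, and this has motivated several models of curved biomolecules [1, 2]. In the alpha-helix model of Archilla, Gaididei, Christiansen and Cuevas [1], the coupling between two neighbours depends on the angle between their dipoles. These authors continued discrete breathers numerically at constant energy. They found that the frequency follows a linear mode bound to the bend, that all the hard breathers they computed are linearly stable, and that Morse breathers undergo subharmonic instabilities.

The rigorous theory does not reach this range of parameters. Its relevant results are of three kinds:

1. Existence and stability are known at weak coupling [3, 4, 5], including asymptotic stability [6], and in the discrete nonlinear Schrödinger limit of weak coupling and small amplitude [7].
2. Existence is known beyond weak coupling, by variational methods for hard potentials [8], and at small amplitude for weakly inhomogeneous chains [9]. To our knowledge, these solutions have not been proved stable in general.
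3. The energy criterion of Kevrekidis, Cuevas-Maraver and Pelinovsky [10] detects changes of stability at the extrema of the energy–frequency curve. As its authors point out, it does not exclude oscillatory or period-doubling instabilities.

Here we prove existence together with stability of the whole Floquet spectrum, with no small parameter. The only standing assumption is that the chain at rest is stable. The results are the following:

1. Stable hard breathers exist at every energy, in every finite chain and in infinite chains that satisfy an explicit inequality, the straight one included (theorem 5).
2. Stable soft breathers exist in an explicit interval of energies. For a finite chain with weak coupling it extends to about three quarters of the on-site barrier (theorem 6).
3. Their frequency is tied to the extreme linear frequency, and their localization is uniform in the length of the chain (theorem 3).
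4. For the breathers of least action at given frequency, the sign condition of [10] is sufficient for stability (corollary 4).

The closest precedent comes from outside breather theory. Dell'Antonio, D'Onofrio and Ekeland [11] proved that a compact, strictly convex, centrally symmetric energy surface in $\mathbb R^{2N}$ carries an elliptic periodic orbit. For a *finite* hard chain this already gives an elliptic orbit at each energy, with no information on its localization. The idea of using the Morse index among antiperiodic loops belongs to their work and to Krein's theory of stability zones [12]. Other finite-dimensional relations between indices and multipliers are found in [13, 14].

We replace the counting of multipliers by a direct identity, which holds in infinite dimensions and also covers non-convex, soft potentials. The existence proofs use standard tools: the dual action principle [15] and concentration–compactness [16]. The choice of frequency is related by a Legendre transformation to the fixed-action approach of [8], and has an analogue for the discrete nonlinear Schrödinger equation [17].

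## 2. Model description

Let $\mathbf t_n$ be the unit vector from amino acid $n$ to amino acid $n+1$, and let $d_n=|\mathbf t_{n+1}-\mathbf t_n|^2$. The Hamiltonian of [1] with a quartic on-site potential is

$$H=\sum_n \tfrac12\dot u_n^2+\tfrac12u_n^2+\tfrac{\nu}{4}u_n^4+\tfrac{\varepsilon}{2}(u_{n+1}-u_n)^2+\mu d_nu_nu_{n+1}.$$

Here $\varepsilon,\mu\ge0$, with $\nu=1$ in the hard case and $\nu=-1$ in the soft one. The dynamical equations are

$$\ddot u+Lu+\nu u^3=0,\tag{1}$$

where powers are taken site by site and

$$(Lu)_n=(1+2\varepsilon)u_n-a_nu_{n+1}-a_{n-1}u_{n-1},\qquad a_n=\varepsilon-\mu d_n.$$

A *chain* is either finite with fixed ends, or infinite with $d_n\to0$ as $|n|\to\infty$. The parabolas of [1] are included. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the product and norm of $\ell^2$, and $\bar a=\sup|a_n|$.

Let $\omega_-^2$ and $\omega_+^2$ be the ends of the spectrum of $L$. We assume throughout that $\omega_-^2>0$. By a *lattice* we mean equation (1) with any bounded symmetric $L$ having this property, on any countable set of sites.

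A *breather* of frequency $\omega$ is a nonzero solution in $\ell^2$ with

$$u(t+\tau)=-u(t),\qquad\tau=\pi/\omega.$$

Its perturbations obey

$$\ddot\xi+Q(t)\xi=0,\qquad Q=L+3\nu u^2,\tag{2}$$

and $Q$ has period $\tau$. We identify a solution with its initial data $z=(\xi(0),\dot\xi(0))$ and define

$$Mz=-(\xi(\tau),\dot\xi(\tau)).$$

The Floquet operator is $M^2$. As in [1], the breather is called *stable* if the Floquet spectrum lies on the unit circle.

## 3. Linear modes

For an infinite chain, $L$ is a compact perturbation of the operator $L_\infty$ of the straight chain. Its essential spectrum is therefore the phonon band $[1,1+4\varepsilon]$. The change $u_n\to(-1)^nu_n$ reflects the spectrum about $1+2\varepsilon$, so that

$$g=\omega_+^2-(1+4\varepsilon)=1-\omega_-^2\ge0.$$

When $g>0$, the frequencies $\omega_\pm$ belong to localized top and bottom modes.

As an example, take a single kink, with only $d_0\ne0$. If $|a_0|\le\varepsilon$, then $\|L-(1+2\varepsilon)\|\le2\varepsilon$ and $g=0$. If $|a_0|>\varepsilon$, that is, $\mu d_0>2\varepsilon$, there are two modes with $|\varphi_n|=(\varepsilon/|a_0|)^{|n-1/2|-1/2}$ and

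$$\omega_\pm^2=1+2\varepsilon\pm\big(|a_0|+\varepsilon^2/|a_0|\big).$$

Let $\omega_e$ denote $\omega_+$ in the hard case and $\omega_-$ in the soft case. Put $K=\nu(\omega_e^2-L)$, a non-negative operator whose spectrum contains $0$. For any chain and any integer $l\ge1$,

$$\inf\{\langle\varphi,K\varphi\rangle:\ |\varphi|=1,\ \varphi\text{ is supported on at most }2l\text{ sites}\}\le3\bar a/l^2.\tag{3}$$

To see this we use the usual localization formula, with $\chi_j(n)=\max(l-|n-j|,0)$. We have

$$\sum_j\chi_j(n)^2=C_l=\frac{2l^3+l}{3},\qquad\sum_j\chi_j(n)\chi_j(n+1)=C_l-l.$$

Hence any unit vector $\varphi$ satisfies

$$\sum_j\langle\chi_j\varphi,K\chi_j\varphi\rangle\le C_l\langle\varphi,K\varphi\rangle+2l\bar a,\qquad\sum_j|\chi_j\varphi|^2=C_l.$$

Some $\chi_j\varphi$ thus has Rayleigh quotient at most $\langle\varphi,K\varphi\rangle+3\bar a/l^2$. The first term can be made arbitrarily small, which gives (3).

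## 4. Stability criterion

This section does not use the form of the potential. Let $W$ be any even $C^2$ function on a real Hilbert space. Let $u$ be a nonzero solution of $\ddot u+W'(u)=0$ with $u(t+\tau)=-u(t)$ and energy $E$, and put $Q=W''(u)$.

Since $Q$ has period $\tau$, the functions $\dot u$, $\xi$ and $\xi(\cdot+\tau)$ all solve $\ddot\xi+Q\xi=0$. The following Wronskians are therefore independent of $t$:

$$\mathcal E(z)=\langle\dot u,\dot\xi\rangle-\langle\ddot u,\xi\rangle,\qquad\Gamma(z)=\langle\dot\xi(t),\xi(t+\tau)\rangle-\langle\dot\xi(t+\tau),\xi(t)\rangle.$$

Both are invariant under $M$. The first is the change of energy to first order.

The vector $e=(\dot u(0),\ddot u(0))\neq0$ represents a shift of phase, and satisfies $Me=e$ and $\mathcal E(e)=0$. Thus $M$ induces an operator $\hat M$ on the quotient $\ker\mathcal E/\mathbb Re$. We write $\hat z$ for the class of $z$.

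Let $X$ be the space of locally $H^1$ functions with $\eta(t+\tau)=-\eta(t)$. They contain only odd harmonics. Put $Z=\{0\}$ in the hard case. In the soft case let $Z\subset X$ consist of the functions with no first harmonic.

We vary both the orbit and its period in the action:

$$\int_0^\tau\Big[\frac{|\dot u+h\dot\eta|^2}{2(1+hs)}+(1+hs)\big(E-W(u+h\eta)\big)\Big]dt.$$

The second derivative with respect to $h$ at $h=0$ is

$$B(\eta,s)=\int_0^\tau\big(|\dot\eta-s\dot u|^2-\langle Q\eta,\eta\rangle+2s\langle\ddot u,\eta\rangle\big)\,dt.\tag{4}$$

We shall need the following condition.

**(I)** There is a subspace $\mathcal T\subset X\times\mathbb R$ of codimension at most one such that, for each $(\eta,s)\in\mathcal T$, some $\zeta\in Z$ gives $\nu B(\eta+\zeta,s)\ge0$.

In the hard case it says that the Morse index of the action with free period is at most one.

**Theorem 1.** *Suppose that (I) holds and that, for some $q>0$, either $Q(t)\ge q$ for all $t$ (hard case, $\nu=1$) or $Q(t)\le4\omega^2-q$ for all $t$ (soft case, $\nu=-1$). Then there is $\gamma>0$ such that*

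$$\nu\Gamma(z)\ge\gamma\|(1-\hat M)\hat z\|^2\qquad\text{for all }z\in\ker\mathcal E.\tag{5}$$

*Consequently $\|M^j\|\le C(1+|j|)^3$ for $j\in\mathbb Z$, and $u$ is stable. If $1-\hat M$ is invertible, then $\sup_j\|\hat M^j\|<\infty$.*

*Proof.* Let $z\in\ker\mathcal E$ and $s\in\mathbb R$. Define

$$y=\xi+st\dot u,\qquad p=\dot y-s\dot u=\dot\xi+st\ddot u.$$

Then $\dot p=-Qy+s\ddot u$ and $\langle p,\dot u\rangle-\langle\ddot u,y\rangle=\mathcal E(z)=0$. Define also $c$ and $c'$ by

$$2(c,c')=\big(y(0)+y(\tau),\,p(0)+p(\tau)\big)=(1-M)z-s\tau e.\tag{6}$$

Take any $\psi\in H^1(0,\tau)$ with $\psi(0)+\psi(\tau)=2c$, so that $y-\psi$ extends to an element of $X$. Write $b(\psi)=\int_0^\tau(|\dot\psi|^2-\langle Q\psi,\psi\rangle)\,dt$. Expanding (4) and substituting $Qy=s\ddot u-\dot p$ gives

$$B(y-\psi,s)=\big[\langle p,y-2\psi\rangle\big]_0^\tau-s\int_0^\tau\big(\langle p,\dot u\rangle-\langle\ddot u,y\rangle\big)dt+b(\psi).$$

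The integral vanishes. By the condition on $\psi$, the boundary term is

$$\langle p(0),y(\tau)\rangle-\langle p(\tau),y(0)\rangle-2\langle c',\psi(\tau)-\psi(0)\rangle.$$

Its first two terms add up to $\Gamma(z)-s\tau\mathcal E(z)=\Gamma(z)$. We obtain the identity

$$B(y-\psi,s)=\Gamma(z)+b(\psi)-2\langle c',\psi(\tau)-\psi(0)\rangle.\tag{7}$$

In the hard case take $\psi=\phi=c+(t-\tau/2)c'$. The last two terms of (7) add up to

$$-\tau|c'|^2-\int_0^\tau\langle Q\phi,\phi\rangle\,dt\le-\tau|c'|^2-q\tau|c|^2.$$

In the soft case take $\psi=\phi-\zeta$, where $\zeta\in Z$ is arbitrary and

$$\phi=c\cos2\omega t+\frac{c'}{2\omega}\sin2\omega t.$$

Then $\psi(\tau)-\psi(0)=2\zeta(0)$. Let $b_0$ be the form $b$ with $Q$ replaced by $4\omega^2$. Integration by parts gives $b_0(\phi)=0$ and $b_0(\phi,\zeta)=-2\langle c',\zeta(0)\rangle$. The last two terms of (7) therefore add up to

$$b_0(\zeta)+\int_0^\tau\langle(4\omega^2-Q)\psi,\psi\rangle\,dt\ \ge\ \int_0^\tau\big(5\omega^2|\zeta|^2+q|\phi-\zeta|^2\big)dt.$$

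This is at least $\frac12\min(5\omega^2,q)\int_0^\tau|\phi|^2dt$, and $\int_0^\tau|\phi|^2dt=\frac\tau2(|c|^2+|c'|^2/4\omega^2)$.

In both cases, using (6), there is $\gamma>0$ such that

$$\nu\Gamma(z)\ge\nu B(y-\phi+\zeta,s)+\gamma\|(1-M)z-s\tau e\|^2\qquad\text{for all }s\in\mathbb R,\ \zeta\in Z.\tag{8}$$

The pair $(y-\phi,s)$ depends linearly on $(z,s)$. For $z=0$ and $s=1$, inequality (8) gives $\nu B(y-\phi+\zeta,1)<0$ for every $\zeta$, so this particular pair is not in $\mathcal T$. Since $\mathcal T$ has codimension at most one, for every $z$ we can choose $s$ so that $(y-\phi,s)\in\mathcal T$. With the $\zeta$ provided by (I), inequality (8) gives (5).

Now apply (5) to $M^jz$. Since $\Gamma$ is bounded and invariant,

$$\|(1-\hat M)\hat M^j\hat z\|\le C\|z\|\qquad\text{for all }j\in\mathbb Z.$$

If $1-\hat M$ is invertible, the powers of $\hat M$ are bounded. In any case, summation gives $\|\hat M^j\|\le C(1+|j|)$.

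Because $Me=e$, the component of $M^jz$ along $e$ changes at each step by at most $C\|\hat M^j\hat z\|$. Hence $\|M^jz\|\le C(1+|j|)^2\|z\|$ on $\ker\mathcal E$. For arbitrary $z$ we have $Mz-z\in\ker\mathcal E$, and one more summation gives the cubic bound. The spectral radii of $M$ and $M^{-1}$ are thus at most one, and the spectrum lies on the unit circle. ∎

For a lattice, $Q(t)-L$ is compact. By Duhamel's formula, $M$ is a compact perturbation of the corresponding operator for $u=0$. The spectrum of the latter consists of the points $-\exp(\pm i\pi\Omega/\omega)$, with $\Omega^2$ in the spectrum of $L$.

For all the breathers below, $\Omega/\omega$ stays in a compact subset of $(0,1)$ or of $(1,2)$. Then $1-\hat M$ is a Fredholm operator of index zero. Therefore *perturbations at constant energy remain bounded for all time, up to a shift of phase, unless $1$ is an eigenvalue of $\hat M$.*

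## 5. Ground states

We now construct breathers that satisfy (I). In the soft case we assume from here on that $\omega_+<2\omega_-$. The admissible frequencies are

$$\mathcal O=(\omega_+,\infty)\ \ \text{(hard)},\qquad\mathcal O=(\omega_+/2,\,\omega_-)\ \ \text{(soft)}.$$

For $\omega\in\mathcal O$ we put $\delta=|\omega^2-\omega_e^2|$.

We write $u(t)=U(\theta)$ with $\theta=\omega t$, and keep the names $X$ and $Z$ for the rescaled spaces. A prime denotes $\partial_\theta$, and

$$(f,v)=\frac1\pi\int_0^\pi\langle f,v\rangle\,d\theta,\qquad\|f\|_r^r=\frac1\pi\int_0^\pi\sum_n|f_n|^r\,d\theta.$$

Equation (1) becomes

$$DU=U^3,\qquad D=\nu(-\omega^2\partial_\theta^2-L).$$

On the harmonic $j$, the operator $D$ acts as $\nu(j^2\omega^2-L)$. In the hard case it is positive definite. In the soft case it is positive definite on the first harmonic and negative definite on $Z$. In both cases it is an isomorphism of $X$ onto its dual.

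Let $\lambda(\omega)$ be the largest constant such that

$$\lambda\,(f,D^{-1}f)\le\|f\|_{4/3}^2\qquad\text{for all }f,\tag{9}$$

and put $S(\omega)=\lambda^2/4$. Taking $f=U^3$ shows that every breather has $\|U\|_4^2\ge\lambda$. A *ground state* is a breather with $\|U\|_4^2=\lambda$. It has the least value, namely $S$, of the action $\frac12(U,DU)-\frac14\|U\|_4^4$.

For an infinite chain, $D_\infty$ and $\lambda_\infty$ denote the same objects for the straight chain.

**Proposition 2.** *For any lattice and $\omega\in\mathcal O$:*

*(a) $S$ is finite and continuous, and $S\ge k\delta^2$, with $k=1/\pi^2$ in the hard case and $k=1/6$ in the soft case. For a chain, $S\le(1+3\bar a)^2\delta^{3/2}$ when $\delta\le1$.*

*(b) If $0<\tilde\lambda\le\lambda$, the function $F(v)=(v,Dv)-\tilde\lambda\|v\|_4^2$ has a unique maximum on each set $v+Z$, and this maximum is non-negative.*

*(c) A ground state exists if the lattice is finite, if it is $\mathbb Z^d$ and $L$ commutes with translations, or if it is an infinite chain with $\lambda<\lambda_\infty$.*

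The proof is in appendix A. Part (a) shows that a ground state of fixed frequency shrinks to zero when bending brings $\omega_e$ to that frequency. This accounts for the annihilation of breathers seen in [1].

As in [1], we therefore fix the energy and let the frequency adjust. Define

$$\alpha_E(\omega)=\frac{\nu E+S(\omega)}{\omega},\qquad E_{\min}=\inf_{\omega\in\mathcal O}\frac{\omega_eS(\omega)}{|\omega-\omega_e|},$$

and, in the soft case,

$$E_{\max}=\tfrac1{48}\,\omega_-(2\omega_--\omega_+)(2\omega_-+\omega_+)^2.\tag{10}$$

By proposition 2(a), $E_{\min}=0$ for every chain.

**Theorem 3.** *For any lattice, let $E>E_{\min}$, and in the soft case also $E\le E_{\max}$. Then $\alpha_E$ attains its minimum on $\mathcal O$. Let $\omega_b$ be any minimum point.*

*(a) We have $\omega_eS(\omega_b)<E|\omega_b-\omega_e|$ and*

$$0<\nu(\omega_b-\omega_e)<3E/\omega_e^3.\tag{11}$$

*(b) Every ground state of frequency $\omega_b$ has energy $E$ and satisfies the hypotheses of theorem 1. In particular, it is stable.*

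*(c) Along these ground states, $\nu\omega_b$ increases strictly with $E$.*

*(d) In a chain, each of them has a core $\mathcal C$ of at most $C$ sites such that*

$$|u_n(t)|\le C\exp\big(-\beta\,\mathrm{dist}(n,\mathcal C)\big).$$

*The constants $C,\beta>0$ depend only on $E$ and on positive upper and lower bounds for $\omega_\pm$. They do not otherwise depend on the length or shape of the chain.*

Inequality (11) is a rigorous form of the characteristic frequency found in [1]. The argument for (b) also gives the following.

**Corollary 4.** *Let $U(\omega)$ be a $C^1$ family of ground states of any lattice, with energy $E(\omega)$. Then $U(\omega)$ is stable wherever $\nu\,dE/d\omega\ge0$.*

Both results are proved in appendix B. Together with proposition 2(c), theorem 3 gives stable breathers in homogeneous lattices of any dimension, with any range of interaction, for all the energies that it allows.

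## 6. Hard breathers

**Theorem 5.** *Let $\nu=1$. Suppose that the chain is finite, or that it is infinite and has a bond $m$ with*

$$|a_m|-\varepsilon\ \ge\ \sum_n\max(\varepsilon-|a_n|,0).\tag{12}$$

*Then for every $E>0$ there is a stable breather of energy $E$, with all the properties in theorem 3. For any other infinite chain the same holds when $0<E\le8g\omega_+^2/\pi^2$.*

*The breather can be chosen in the form $u_n(t)=s_nw_n(t)$, where $s_n=\pm1$ and $w_n$ is even in $t$, and non-negative and non-increasing on $[0,\tau/2]$. Sites $n$ and $n+1$ are in phase where $\mu d_n>\varepsilon$, and in opposite phase where $\mu d_n<\varepsilon$.*

*Proof.* By theorem 3, we only need a ground state at $\omega_b$. For finite chains it is given by proposition 2(c).

Since $Z=\{0\}$, proposition 2(b) says that $(v,Dv)\ge\lambda\|v\|_4^2$ for all $v$. A function that gives equality and has $\|v\|_4^2=\lambda$ is a critical point of the difference of the two sides. It is therefore a ground state.

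Assume (12). Let $U$ be a ground state of the straight chain at frequency $\omega_b$. The numbers $\rho_n=|(U_n,U_{n+1})|$ are summable, so we can translate $U$ until their maximum is at $n=m$. Change the signs of the $U_n$, one after another, to obtain $v$ with $-a_n(v_n,v_{n+1})=|a_n|\rho_n$ for all $n$. Then

$$\tfrac12\big[(v,Lv)-(U,L_\infty U)\big]\ge\sum_n(|a_n|-\varepsilon)\rho_n\ge\rho_m\Big[|a_m|-\varepsilon-\sum_n\max(\varepsilon-|a_n|,0)\Big]\ge0.$$

Hence $(v,Dv)\le\lambda_\infty\|v\|_4^2$, and $\lambda\le\lambda_\infty$. If the inequality is strict, proposition 2(c) applies. If it is not, $v$ itself is a ground state.

For a general infinite chain, suppose that $\lambda\ge\lambda_\infty$ at $\omega_b$. Proposition 2(a) for the straight chain gives $S\ge k(\delta+g)^2\ge4kg\delta$. By theorem 3(a),

$$E>4kg\,\omega_e(\omega_b+\omega_e).\tag{13}$$

The right side is at least $8g\omega_+^2/\pi^2$. Up to that energy, therefore, $\lambda<\lambda_\infty$ and a ground state exists.

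Finally, let $U$ be a ground state. Each $|U_n|$ has period $\pi$ and vanishes somewhere. Its symmetric decreasing rearrangement $U_n^*$ on $[-\pi/2,\pi/2]$ thus vanishes at the ends, and extends to an antiperiodic function. The standard rearrangement inequalities [18] state that the $L^r$ norms are preserved and that

$$\|(U_n^*)'\|_2\le\|U_n'\|_2,\qquad(U_n^*,U_{n+1}^*)\ge|(U_n,U_{n+1})|.$$

Choose signs with $s_ns_{n+1}a_n=-|a_n|$. The function $v_n=s_nU_n^*$ has $\|v\|_4=\|U\|_4$ and $(v,Dv)\le(U,DU)$. It is therefore a ground state, and it has the stated form. ∎

The last statement explains the change from a zig-zag to a bell profile observed in [1].

Condition (12) holds for the straight chain with any $\varepsilon$, and for every shape when $\varepsilon=0$. For a single kink it reads $\mu d_0\ge2\varepsilon$, which is the threshold for localized modes found in section 3. In general it follows from

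$$\mu d_m\ge2\varepsilon+\sum_{n\ne m}\min(\mu d_n,\varepsilon).$$

For a parabola $\sum d_n<\infty$, so this holds at any given curvature once $\varepsilon/\mu$ is small enough.

## 7. Soft breathers

**Theorem 6.** *Let $\nu=-1$ and $\omega_+<2\omega_-$. If the chain is finite or straight, then for every $0<E\le E_{\max}$ there is a stable breather of energy $E$, with all the properties in theorem 3. For any other infinite chain the same holds when $0<E\le\min(E_{\max},\,g\omega_-^2)$.*

*Proof.* Finite and straight chains are covered by proposition 2(c) and theorem 3. For the others, the derivation of (13) is unchanged. Since $k=1/6$ and $\omega_b>\omega_-/2$, the right side of (13) is at least $g\omega_-^2$. Thus $E\le g\omega_-^2$ implies $\lambda<\lambda_\infty$ at $\omega_b$, and a ground state exists. ∎

These energies need not be small. When $\omega_\pm\to1$, $E_{\max}$ tends to $3/16$, while the on-site barrier is $1/4$. In general $E_{\max}\le\frac3{16}\omega_-^4$, so the restriction $E\le g\omega_-^2$ is superfluous once bending has lowered $\omega_-^2$ to $16/19$.

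For the Morse potential, reference [1] found an instability when $1.5\,\omega_b$ meets the frequency of the top mode. Theorem 6 places no condition on the position of $1.5\,\omega_b$ in the linear spectrum. For the symmetric potential these breathers are stable on both sides of that resonance and at it. The proof only requires $2\omega_b$ to remain above the top mode.

## 8. Conclusions

We have proved that the curved chain supports stable breathers far from the limits of weak coupling and small amplitude. They are the ground states selected by fixing the energy. Their variational character gives condition (I), and identity (7) turns this condition into a sign for the conserved quantity $\Gamma$. That sign excludes harmonic, subharmonic and oscillatory instabilities together, including those that could come from the phonon band.

The results have the following limits:

1. The stability proved is linear, and concerns the selected ground states. Other breathers of the same chain may be unstable.
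2. The selected breather need not be unique or vary continuously with the parameters. We do not claim that it always coincides with the branch computed in [1].
3. Infinite chains that violate (12) are covered, in the hard case, only up to an energy proportional to $g$. Infinite bent chains with $g=0$ are in general not covered.
4. The symmetry of the potential is essential to the proof. The Morse potential and moving breathers are not treated.

## Appendix A. Details of the ground states

For $v\in X$, antiperiodicity gives $2|v_n(\theta)|\le\int_0^\pi|v_n'|\,d\theta$ and $\|v_n\|_2\le\|v_n'\|_2$. Hence

$$\max_\theta|v_n|\le\tfrac\pi2\|v_n'\|_2,\qquad\|v\|_4^2\le\tfrac\pi2\|v'\|_2^2.\tag{A.1}$$

Thus $D^{-1}$ maps $L^{4/3}$ boundedly into $X\subset L^4$, and it is continuous in norm with respect to $\omega$. The form $(f,D^{-1}f)$ is positive when $f$ is a nonzero first harmonic. It follows that $\lambda$ is positive, finite and continuous.

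**Proof of proposition 2(b).** The function $F$ is strongly concave along $Z$, because $D$ is negative definite there and $\|v\|_4^2$ is convex. So it has a unique maximum point $w$ in $v+Z$. If $w=0$ there is nothing to prove.

Otherwise put $f=w^3/\|w\|_4^2$, so that $(f,w)=\|f\|_{4/3}^2=\|w\|_4^2$. At the maximum, $Dw-\tilde\lambda f$ annihilates $Z$. Therefore $x=w-\tilde\lambda D^{-1}f$ satisfies $(x,Dx)\ge0$. In the soft case this is because $x$ is a first harmonic, and in the hard case because $D>0$. Using (9),

$$0\le(w,Dw)-2\tilde\lambda\|w\|_4^2+\tilde\lambda^2(f,D^{-1}f)\le F(w).\qquad∎$$

**Proof of proposition 2(a).** In the hard case, (A.1) gives

$$(v,Dv)\ge\delta\|v'\|_2^2\ge\tfrac2\pi\delta\|v\|_4^2.$$

Since $(f,D^{-1}f)=\max_v[2(f,v)-(v,Dv)]$, we get $\lambda\ge2\delta/\pi$.

In the soft case the higher harmonics contribute negatively to $(f,D^{-1}f)$. This form is therefore at most the same maximum taken over first harmonics. For those, $\|v_n\|_4^4=\frac32\|v_n\|_2^4$, and so

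$$(v,Dv)\ge\delta\|v\|_2^2\ge\sqrt{2/3}\,\delta\|v\|_4^2.$$

Hence $\lambda\ge\sqrt{2/3}\,\delta$. These are the two lower bounds for $S$.

For the upper bound, take $v=\varphi\cos\theta$ with $|\varphi|=1$ and $\varphi$ supported on at most $2l$ sites. Every $w\in v+Z$ satisfies

$$(w,Dw)\le\tfrac12\big(\delta+\langle\varphi,K\varphi\rangle\big),\qquad\|w\|_4^2\ge\tfrac12\Big(\sum_n\varphi_n^4\Big)^{1/2}\ge\frac1{2\sqrt{2l}}.$$

By part (b) and (3), $\lambda\le\sqrt{2l}\,(\delta+3\bar a/l^2)$. For $\delta\le1$, the choice $l=\lceil\delta^{-1/2}\rceil\le2\delta^{-1/2}$ gives $\lambda\le2(1+3\bar a)\delta^{3/4}$. ∎

**Proof of proposition 2(c).** The $C^1$ function $\|f\|_{4/3}^2-\lambda(f,D^{-1}f)$ is non-negative on $L^{4/3}$, and tends to zero along a sequence of unit vectors. By Ekeland's variational principle [15], this sequence can be replaced by another, at a distance tending to zero, along which the derivative also tends to zero. We obtain $f_j$ such that

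$$\|f_j\|_{4/3}\to1,\qquad\|f_j^{1/3}-v_j\|_4\to0,\qquad\text{where }v_j=\lambda D^{-1}f_j.$$

The $v_j$ are bounded in $X$. A subsequence converges to some $v$ weakly in $X$, and uniformly at each site. Then $f_j$ converges weakly to $v^3$, so that $Dv=\lambda v^3$ and $\|v\|_4\le1$.

If $v\ne0$, inequality (9) gives $\|v\|_4^4=\lambda(v^3,D^{-1}v^3)\le\|v\|_4^6$. Hence $\|v\|_4=1$, and $\sqrt\lambda\,v$ is a ground state. It remains to ensure that $v\neq0$.

We have $\|v_j\|_4\to1$ and $\|v_j\|_4^4\le\sup_{n,\theta}|v_{j,n}|^2\,\|v_j\|_2^2$. So there are sites $n_j$ at which the amplitude of $v_j$ is bounded away from zero. In a finite lattice we may take $n_j$ constant along a subsequence. In a homogeneous lattice we translate $n_j$ to the origin before passing to the limit. In both cases $v\neq0$.

In an infinite chain, $v=0$ would imply $\|(L-L_\infty)v_j\|_2\to0$, because $a_n\to\varepsilon$. Then $v_j=\lambda D_\infty^{-1}f_j+o(1)$ in $X$, and

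$$1=\lim\,(f_j,v_j)\le\lambda/\lambda_\infty.$$

This contradicts $\lambda<\lambda_\infty$. ∎

The least period of a ground state is $2\pi$. Otherwise it would be $2\pi/j$ with $j\ge3$ odd. In the soft case this would give $U\in Z$ and $(U,DU)<0$. In the hard case the function $U(\theta/j)$ would violate part (b).

## Appendix B. Breathers with constant energy

**The minimum, and part (a) of theorem 3.** We have

$$\alpha_E(\omega)-\frac{\nu E}{\omega_e}=\frac{\omega_eS(\omega)-E|\omega-\omega_e|}{\omega\,\omega_e}.\tag{B.1}$$

This is negative somewhere, because $E>E_{\min}$. Its lower limit as $\omega\to\omega_e$ is non-negative.

The same is true at the other end of $\mathcal O$. In the hard case this follows from $S\ge\delta^2/\pi^2$. In the soft case it follows from $S\ge\delta^2/6$ and $E\le E_{\max}$, because (10) is the value of $\omega_-\delta^2/[6(\omega_--\omega)]$ at $\omega=\omega_+/2$.

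The minimum is therefore attained, and (B.1) is negative there. Using $S\ge k\delta^2$ once more,

$$|\omega_b-\omega_e|<\frac{E}{k\,\omega_e(\omega_b+\omega_e)^2}.$$

The right side is at most $\pi^2E/(4\omega_e^3)$ in the hard case and $8E/(3\omega_e^3)$ in the soft case. This proves (11).

**Part (b).** Let $U$ be a ground state at $\omega_b$, and put $\alpha_0=\alpha_E(\omega_b)$. Near $\omega_b$, the smooth function

$$\tilde\lambda(\omega)=2\sqrt{\alpha_0\omega-\nu E}$$

satisfies $0<\tilde\lambda\le\lambda$, with $\tilde\lambda=\lambda$ at $\omega_b$.

The action of section 4, divided by $\pi$, is

$$A(v,\omega)=\frac1\omega\Big[E+\frac{\omega^2}2\|v'\|_2^2-\frac12(v,Lv)-\frac\nu4\|v\|_4^4\Big].$$

Let $F(v,\omega)=(v,Dv)-\tilde\lambda(\omega)\|v\|_4^2$. Direct expansion gives

$$\tfrac12F=\omega(\nu A-\alpha_0)+\tfrac14\big(\|v\|_4^2-\tilde\lambda(\omega)\big)^2.\tag{B.2}$$

At $(U,\omega_b)$ we have $F=0$, $\partial_vF=0$ and $\|U\|_4^2=\tilde\lambda$.

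Let $v+\zeta(v,\omega)$ be the maximum point of $F$ on $v+Z$. The second derivative of $F$ along $Z$ is negative definite. By the implicit function theorem, $\zeta$ is smooth near $(U,\omega_b)$, where it vanishes.

By proposition 2(b), $F(v+\zeta(v,\omega),\omega)\ge0$, so this function has a local minimum at $(U,\omega_b)$. It follows that $\partial_\omega F=0$ there. By (B.2), $(U,\omega_b)$ is then a critical point of $A$. The equation $\partial_\omega A=0$ states that the time average of the energy is $E$. Since the energy is conserved, the breather has energy $E$.

Now take $v=U+h\eta$ and $\omega=\omega_b/(1+hs)$. Then

$$\zeta=h\zeta_1+O(h^2),\qquad\|v+\zeta\|_4^2-\tilde\lambda(\omega)=h\,m_1+O(h^2),$$

where $\zeta_1\in Z$ and $m_1\in\mathbb R$ depend linearly on $(\eta,s)$. Let $\mathcal T$ be the kernel of $m_1$. On $\mathcal T$, equation (B.2) gives

$$0\le\tfrac12F(v+\zeta,\omega)=\frac{\omega_bh^2}{2\pi}\,\nu B(\eta+\zeta_1,s)+O(h^3).$$

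This is condition (I).

Finally, $Q\ge\omega_-^2>0$ in the hard case, and $Q\le\omega_+^2<4\omega_b^2$ in the soft case. Theorem 1 applies.

**Part (c).** Let $\omega_1,\omega_2$ be minimum points for $E_1<E_2$. Adding $\alpha_{E_1}(\omega_1)\le\alpha_{E_1}(\omega_2)$ and $\alpha_{E_2}(\omega_2)\le\alpha_{E_2}(\omega_1)$ gives

$$\nu(E_2-E_1)\Big(\frac1{\omega_2}-\frac1{\omega_1}\Big)\le0.$$

If $\omega_1=\omega_2$, part (b) would assign two energies to the same ground state. Hence $\nu\omega_2>\nu\omega_1$.

**Part (d).** All constants here depend only on the quantities allowed in the statement. Note that $\bar a\le\omega_+^2$. In the soft case, $E\le E_{\max}$ also bounds the length of $\mathcal O$ from below.

We first bound $\delta$ from below. By proposition 2(a), there is a constant $r\in(0,\omega_e)$ such that $\omega_1=\omega_e+\nu r$ lies in $\mathcal O$ and $\omega_eS(\omega_1)\le Er/2$. Inserting $\alpha_E(\omega_b)\le\alpha_E(\omega_1)$ in (B.1) gives

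$$|\omega_b-\omega_e|\ge\frac{r\,\omega_b}{2\omega_1}\ge\frac r4.$$

Next, $\omega_b^2\|U'\|_2^2\le2E$. In the hard case this holds because the potential energy is non-negative. In the soft case, $(U,DU)=\|U\|_4^4$ gives $E=\omega_b^2\|U'\|_2^2+\frac14\|U\|_4^4$. By (A.1),

$$\sum_n\max_\theta U_n^2\le\frac{\pi^2E}{2\omega_b^2}.$$

The set $\mathcal C=\{n:\max_\theta U_n^2>\delta/4\}$ therefore has at most $2\pi^2E/(\omega_b^2\delta)$ elements.

Separating harmonics shows that $\|Dv\|_2\ge\delta\|v\|_2$. In the soft case this uses $9\omega_b^2-\omega_+^2>5\omega_b^2>\delta$. Applied to $DU=U^3$, this bound shows that $\mathcal C$ is not empty.

Choose $\beta>0$ with $2\bar a(e^\beta-1)\le\delta/4$. Let $P$ be multiplication by $\exp[\beta\min(\mathrm{dist}(n,\mathcal C),R)]$. Then $\|PLP^{-1}-L\|\le\delta/4$, and

$$D(PU)=PU^3+\nu(PLP^{-1}-L)PU.$$

Since $P=1$ on $\mathcal C$ and $U_n^2\le\delta/4$ elsewhere,

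$$\delta\|PU\|_2\le\|U^3\|_2+\tfrac\delta4\|PU\|_2+\tfrac\delta4\|PU\|_2.$$

Letting $R\to\infty$ gives the exponential bound for $\|U_n\|_2$. The dynamical equations transfer it to $\|U_n''\|_2\ge\|U_n'\|_2$, and (A.1) transfers it to $\max_\theta|U_n|$. ∎

**Proof of corollary 4.** Fix $\omega$ and take $E=E(\omega)$ in $A$. Then $(U,\omega)$ is a critical point of $A$.

Repeat the proof of part (b) with the frequency held fixed, $\alpha_0=\alpha_E(\omega)$ and $\tilde\lambda=\lambda(\omega)$. This gives a subspace $\mathcal T_0\subset X$, of codimension at most one, on which the inequality of (I) holds with $s=0$.

Along the family we have

$$\partial_vA(U(\omega_1),\omega_1)=0,\qquad\partial_\omega A(U(\omega_1),\omega_1)=\frac{E(\omega_1)-E}{\omega_1^2}.$$

Differentiate at $\omega_1=\omega$. The tangent vector $(dU/d\omega,1)$ is orthogonal to $X\times\{0\}$ with respect to the second derivative of $A$. On the tangent vector itself, this second derivative has the value $\omega^{-2}\,dE/d\omega$.

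If $\nu\,dE/d\omega\ge0$, then (I) holds on the span of $\mathcal T_0\times\{0\}$ and the tangent vector, which in the variables $(\eta,s)$ is $(dU/d\omega,-1/\omega)$. The bounds on $Q$ hold for every $\omega\in\mathcal O$, so theorem 1 applies. ∎
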